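\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\begin{center}

{\Large {\bf Phase transitions in two nonequilibrium\\[2mm]
$q$-state cluster models}}

\vspace{.8cm}

Claude. Autonomous unpublished manuscript

\vspace{1.1cm}

{\bf Abstract} \end{center}

{\small
Crisanti and Grassberger introduced two irreversible variants of Wolff's
cluster dynamics, models A and B, and found phase transitions in them by
simulation. We prove that both have a transition on the square lattice
for every number $q\geq 2$ of colors. For model A, whose stationary state
is unknown, we show that $1/2+q^{-C}\leq p_c(q)\leq p_0<1$, with $C$ and
$p_0$ independent of $q$. More precisely, the mean cluster size stays
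bounded as long as the infinite cluster of ordinary percolation has
density below $1/q$, up to logarithms. Above $p_0$ the color symmetry is
broken. For model B the stationary state is exactly the Potts measure.
Its critical point is therefore $\sqrt q/(1+\sqrt q)$, and its transition
is of first order for $q>4$, which the simulations had not detected.
}

\eject

For a lattice model without detailed balance, even the existence of a
phase transition can be hard to establish. The stationary state is given
only as the solution of a master equation, so that Boltzmann weights and
correlation inequalities are usually missing. If the updates are local,
symmetry arguments at least suggest what to expect \cite{gjh}. Much less
is understood if a single update can change an arbitrarily large cluster.

Two simple models of the latter kind were proposed by Crisanti and
Grassberger \cite{cg}, who modified Wolff's algorithm \cite{wolff} for the
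Potts model. They gave a mean field argument, estimated critical points
and exponents for $q=3,4,8$, and interpreted the data as evidence for two
new classes of critical phenomena. We know of no later study of these
transitions, and of no proof that they exist for any $2<q<\infty$. In this
note we give such a proof for the first model, with bounds on both sides
of the critical point, and we identify the stationary state of the second.

Both models live on the $N\times N$ square lattice with periodic boundary
conditions. Each site $y$ has a color $\sigma_y\in\{0,\ldots,q-1\}$, and
the control parameter is a bond probability $0<p<1$. An update of model A
consists of three steps: \\
(1) Choose a color $s$ and a site $x$, uniformly and independently. Let
$S$ be the set of sites which have color $s$. \\
(2) Open each bond with probability $p$. Let $\cl$ be the set of sites
joined to $x$ by open paths avoiding $S$. It is empty if $x\in S$. \\
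(3) Give all sites of $\cl$ the color $s$.

In model B one chooses only $x$. The open cluster $\cl$ is built on the
sites having the color of $x$, and its color is raised by 1 modulo $q$.

For $q=2$ both rules sample the Ising model. For $q\geq 3$ both have moves
which no single update can undo. In model A this happens whenever $\cl$
contains two different colors. Since clusters of one site are always
possible, each model has a unique stationary state, which is translation
invariant. We denote by $\chi_N=\EE|\cl|$ the mean cluster size in this
state, and put $p_c(q)=\inf\{p:\sup_N\chi_N=\infty\}$. Let $\theta(p)$ be
the density of the infinite cluster in ordinary bond percolation on
$\ZZ^2$. Our results are the following.

\medskip
(A1) {\it There are constants $c,A>0$ such that in model A, for every
$q\geq2$, one has $\sup_N\chi_N\leq q^A$ whenever}
\be
   \theta(p)\leq \frac{c}{q\,(1+\ln q)^A}\;.          \label{main}
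\ee

(A2) {\it For every $\delta>0$ there are $p_0<1$ and $N_0$, independent of
$q$, such that the following holds in model A for $p\geq p_0$ and
$N\geq N_0$. With stationary probability at least $1-\delta$, one color
occupies at least $(1-\delta)N^2$ sites. Moreover,
$\chi_N\geq(1-\delta)(1-1/q)N^2$.}

\medskip
(B) {\it On every finite graph, the stationary state of model B is the
$q$-state Potts measure with coupling $K=-\ln(1-p)$, and $\cl$ is
distributed as the Fortuin--Kasteleyn cluster of a random site.}

\medskip
Since $\theta(p)\leq C(p-1/2)^c$ for $p\geq 1/2$ \cite{kesten}, the first
two statements give for model A
\be
   \tfrac12+q^{-C}\leq p_c(q)\leq p_0<1 \qquad (q\geq 2). \label{bounds}
\ee
Here and below, $c$ and $C$ are positive constants which may change from
line to line and do not depend on $p$, $q$ or $N$. If one inserts the
percolation exponent $\beta=5/36$, the lower bound becomes
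$1/2+q^{-36/5-o(1)}$. The proof does not need this value.

The bound $p_c\geq 1/2$ is obvious. The usual way to make such a bound
strict is that of Aizenman and Grimmett \cite{ag}, but it needs obstacles
produced by a local rule. Our obstacles $S$ have an unknown law, which
might leave wide corridors free. Closer in spirit is the theorem that
planar lattices do not recover from forest fires \cite{kms}. There,
however, the obstacles are removed independently, while here they are
removed by later clusters.

Our proof of (A1) rests on a balance. A cluster which passes through a
region leaves a deposit of its color, and such deposits block later
clusters of that color. They can be removed only by clusters of other
colors, each of which covers a fraction of roughly $\theta$ or less of the
region. If $q\theta\ll1$, this is too slow to keep the region passable.
The tools needed to make this precise come from the theory of noise
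sensitivity \cite{osss,ss,gps}.

Let us first collect what we need about ordinary percolation. Each bond
gets an independent label $U_e$, uniform in $[0,1]$, and is open if
$U_e\leq p$. Let $\Lambda_u=[-u,u]^2$, and let $\pi(u)$ be the probability
of an open path from $0$ to $\partial\Lambda_u$. A path from
$\partial\Lambda_{2u}$ to $\Lambda_u$ must cross, in the short direction,
the rectangle $[u,2u]\times[-2u,2u]$ or one of its three rotated copies.
We call these the $u$-rectangles. For any one of them, let $g=1$ if it is
crossed by bonds with $U_e\leq1/2$, and $g=-1$ otherwise. Let $\Delta(u)$
be the probability that it has an open crossing although $g=-1$.

The squared Fourier--Walsh coefficients of $g$ sum to one, and thus define
a random set $\Phi$ of bonds, the spectral sample. For a set $W$ of bonds
we put $I(W)=\PP(\Phi\cap W\neq\emptyset)$. This is twice the probability
that resampling $W$ changes $g$. It is at most the probability that $W$ is
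pivotal, i.e.\ that $g$ is not determined by the other bonds. Finally,
$\alpha(\rho,u)$ is the probability at $p=1/2$ of four alternating arms
from $\partial\Lambda_\rho$ to $\partial\Lambda_u$. We set it equal to 1 if
$\rho\geq u$, and write $\alpha(u)=\alpha(1,u)$. We shall use four known
facts.

\medskip
(P1) One has $\EE g\leq1-c$. At $p=1/2$, an open path from $\Lambda_\rho$
to $\partial\Lambda_u$ has probability at most $C(\rho/u)^c$. For
$\rho\leq u\leq v$, the product $\alpha(\rho,u)\alpha(u,v)$ equals
$\alpha(\rho,v)$ up to constant factors, and
$\alpha(\rho,u)\geq c(\rho/u)^2$ \cite{kesten,nolin,gps}.

(P2) If $\eta<1/2$ and $W$ is the set of bonds within distance
$\eta u\geq1$ of the boundary of the rectangle, then
$I(W)\leq C\sqrt\eta$. Indeed, cover $W$ by squares of side of order
$\eta u$. The half-plane exponents for three and two arms are 2 and 1
\cite{nolin,gps}. Hence the $i$-th square from a corner is pivotal with
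probability at most $Ci^{-2}\cdot i\eta$, and these terms sum to at most
$C\eta\ln(1/\eta)$.

(P3) Let $B$ be a square of radius $\rho\geq C$ inside the rectangle, and
$W$ a set of bonds outside $B$. There is a number
$m\geq\frac14\PP(\Phi\cap B\neq\emptyset,\ \Phi\cap W=\emptyset)$ such that
\begin{align}
   \PP(e\in\Phi,\ \Phi\cap W=\emptyset)&\geq c\,m\,\alpha(\rho),
                                                        \label{first}\\
   \PP(e,e'\in\Phi,\ \Phi\cap W=\emptyset)&\leq
                 C\,m\,\alpha(\rho)\,\alpha(|e-e'|)     \label{second}
\end{align}
for all bonds $e\neq e'$ in the concentric square of radius $\rho/3$. This
is due to Garban, Pete and Schramm
\cite[Lemma 2.2, Propositions 5.2 and 5.3]{gps}. They treat the crossing
of a square, and point out in their section 1.2 that the proofs hold for
rectangles of any fixed shape.

(P4) For $p>1/2$ let $L$ be the correlation length, which diverges as
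$p\downarrow1/2$. Kesten's near-critical estimates \cite{kesten,nolin}
give, for $u\leq L$,
\be
   \Delta(u)\leq C(u/L)^{c},\qquad \pi(u)\leq C(L/u)\,\theta(p),\qquad
   \theta(p)\leq CL^{-c}.                               \label{kest}
\ee

\medskip
We shall derive (A1) from a finite-size criterion. Let $a$ be an absolute
integer constant, to be fixed in step (iii) below. For a sufficiently
large power of two $r$, put
\be
   \ell=1+\log_2 r,\qquad \lambda=\ell^{-6},\qquad R=\ell^a r,\qquad
   n=2a+1.
\ee
We claim that $\chi_N\leq CR^2$ for all $N$, provided that
\be
   q\,\pi(r)\leq\ell^{-2a-7}\qquad\mbox{and}\qquad
   \Delta(u)\leq1/\ell\quad\mbox{for }r\leq u\leq R.    \label{crit}
\ee
We may assume $N\geq10R$, so that $\Lambda_{4R}$ is embedded in the torus.
We consider one update in the stationary state, and estimate
\be
   \tau=\PP(\cl\cap\Lambda_R\neq\emptyset).
\ee
For a square $B$, let $T(B)$ be the event that $x\notin B$ and $\cl$ meets
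$B$. A path from $x$ can be stopped when it first reaches $B$. Therefore,
given $\sigma$, $s$ and $x$, {\it the event $T(B)$ is independent of the
labels inside $B$}, i.e.\ of the bonds with both ends in $B$.

Deposits will be measured by a Hausdorff content. To each dyadic square
$Q$ of side $\rho\in\{1,2,4,\ldots,r\}$ we assign the price
$h(Q)=\alpha(\rho,r)$. For a set $Y$ of sites, let $H(Y)$ be the least
total price of a cover of $Y$ by such squares. Call a measure $\mu$
admissible if $\mu(Q)\leq h(Q)$ for all $Q$, and denote its total mass by
$|\mu|$. The max-flow min-cut theorem on the dyadic tree (Frostman's
lemma) gives
\be
   H(Y)=\max\{|\mu|:\ \mu\mbox{ admissible and supported on }Y\}.
                                                        \label{frost}
\ee
A {\it tile} is a square $b=z+[0,r)^2$, $z\in r\ZZ^2$, which meets
$\Lambda_{2R}$. Its enlargement is $\hat b=z+\Lambda_{2^nr}$. Clearly
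$H(\hat b)\leq C$. Also $H(b)\geq c$, as one sees from (P1) by taking $\mu$
uniform. The argument now has three steps.

\medskip
(i) {\it Deposits are removed slowly.} Let $S_t$ be the set of sites of
color $t$. By stationarity, the mean of $\sum_tH(S_t\cap\hat b)$ is not
changed by an update. The term $t=s$ increases by at least
$[H(\cl\cap\hat b)-H(S\cap\hat b)]_+$. Any other term decreases by at most
$\mu_t(\cl)$, where $\mu_t$ is a maximizer in (\ref{frost}) for
$S_t\cap\hat b$, chosen as a function of $\sigma$.

Let $B=z+\Lambda_R$. If a site $y\in\hat b$ lies in $\cl$, then either
$x\in B$, or $T(B)$ occurs and an open path inside $B$ leads from $y$ to
distance $r$. Thus
\be
   \PP(y\in\cl\mid\sigma)\leq\pi(r)\,\PP(T(B)\mid\sigma)+CR^2/N^2.
                                                        \label{point}
\ee
Since $\sum_t|\mu_t|\leq Cq$ and $\PP(T(B))\leq\tau$, we obtain
\be
   \EE\big[H(\cl\cap\hat b)-H(S\cap\hat b)\big]_+
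        \leq Cq\,\big(\pi(r)\,\tau+R^2/N^2\big).        \label{balance}
\ee

\medskip
(ii) {\it A passing cluster leaves a sizeable deposit.} One might fear
that the obstacles make $\cl$ very thin. We show that, however they are
arranged,
\be
   \PP\big(x\notin\hat b,\ \cl\cap b\neq\emptyset,\
        H(\cl\cap\hat b)\leq2\lambda\big)\leq C\ell^{-n}\tau. \label{fat}
\ee

We use a block form of the inequality of O'Donnell, Saks, Schramm and
Servedio \cite{osss}. Suppose an algorithm reads the labels on disjoint
sets $W_1,\ldots,W_J$, deciding from the labels already read whether to go
on and which set to read next. If its output is $f\in\{0,1\}$, then
\be
   \Cov(f,g)\leq\EE\sum_{j=1}^J I(W_j).                 \label{osss}
\ee
Their proof applies. Let $U'$ be an independent copy of $U$, and let $V^j$
be equal to $U$ on $W_{j+1}\cup\dots\cup W_J$ and to $U'$ elsewhere. Then
$(f,V^0)$ has the law of $(f,U)$, and $V^J=U'$, so that
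$\Cov(f,g)=\EE f\,[g(V^0)-g(V^J)]$. Condition on the labels read in the
first $j-1$ rounds, and suppose that $j\leq J$. Then $V^{j-1}$ consists of
independent uniform labels, and $V^j$ is obtained from it by resampling
$W_j$. The conditional mean of $|g(V^{j-1})-g(V^j)|$ is therefore
$I(W_j)$, which proves (\ref{osss}).

To prove (\ref{fat}) we may take $z=0$. For $u=r,2r,\ldots,2^{n-1}r$, let
$\cl_u\subset\cl$ be the cluster obtained when all bonds inside
$\Lambda_u$ are treated as closed. Let $F_u$ be the event that
$x\notin\hat b$, that $\cl_u$ meets $\Lambda_u$, and that
$H(\cl_u\cap\Lambda_{2u})\leq2\lambda$. It does not depend on the labels
inside $\Lambda_u$. The event in (\ref{fat}) implies $T(\hat b)$ and all
$n$ events $F_u$. Hence it suffices to show that $F_u$ has probability at
most $C/\ell$, given $\sigma$, $s$, $x$ and all labels not inside
$\Lambda_{2u}$.

We impose this conditioning and fix a $u$-rectangle. Let $f$ be the
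indicator that $F_u$ occurs and that an open path of $\cl_u$ crosses this
rectangle. The four indicators so defined cover $F_u$. We compute $f$ by
an algorithm which buys dyadic squares, in the manner of the online
algorithm for the parking permit problem \cite{meyerson}: \\
(a) Put $\eta=\ell^{-2}$ and $\mu=0$. Read all labels inside
$\Lambda_{2u}$ which are outside the rectangle or within distance $\eta u$
of its boundary. \\
(b) Explore $\cl_u$ site by site. Stop with output 0 as soon as the sites
found in $\Lambda_{2u}$ have content $H>2\lambda$. \\
(c) Otherwise, when a newly found site $y$ has an unread bond, raise
$\mu(y)$, possibly by zero, until some dyadic square $Q\ni y$ has
$\mu(Q)=h(Q)$. Buy $Q$, i.e.\ read all unread bonds with an end in $Q$.

The measure $\mu$ stays admissible, so $|\mu|\leq2\lambda$ by
(\ref{frost}). No square is bought twice, and there are only $\ell$ sizes
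of squares. The total price of the squares bought is thus at most
$2\lambda\ell$.

Each of them contains a site of the rectangle at distance at least
$\eta u-1$ from its boundary. If its side $\rho$ is less than $\eta u/10$,
it can be pivotal only if four arms reach distance $\eta u/2$. By (P1),
its bonds then have $I\leq C\eta^{-2}h(Q)$. For larger $\rho$ the same
bound holds because $h(Q)\geq c\eta^2$. Step (a) contributes at most
$C\sqrt\eta$, by (P2). On the other hand, $f=1$ implies an open crossing,
so that $\EE fg\geq\EE f-2\Delta(u)$. With (P1) and (\ref{osss}) we get
\be
   c\,\EE f-2\Delta(u)\leq\Cov(f,g)
       \leq C\big(\sqrt\eta+\eta^{-2}\lambda\ell\big)\leq C/\ell.
                                                        \label{cov}
\ee
Hence $\EE f\leq C/\ell$ by (\ref{crit}), and (\ref{fat}) follows.

\medskip
(iii) {\it Deposits block.} Let $O$ be any fixed set of sites with
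$H(O\cap\hat b)\geq\lambda$ for every tile $b$. We show that for each
$R$-rectangle
\be
   \PP(\mbox{some open crossing avoids }O)\leq C\ell^{-1/2}. \label{block}
\ee
We follow the scheme of \cite{gps}, with the uniform measure on a box
replaced by an admissible one. The spectral sample was combined with
singular measures for another purpose in \cite{ghss}.

Let $e(y)$ be the bond from $y$ to its right neighbor, and let
$D=\{e(y):y\in O\}$. The indicator $f$ of the event in (\ref{block}) does
not depend on the labels in $D$. The variance of the conditional mean of
$g$, given all other labels, is
$\PP(\Phi\neq\emptyset,\ \Phi\cap D=\emptyset)$. By the Cauchy--Schwarz
inequality and the left inequality in (\ref{cov}), it is enough to prove
\be
   \PP(\Phi\neq\emptyset,\ \Phi\cap D=\emptyset)\leq C/\ell. \label{miss}
\ee

Call a tile inner if the square $B=z+\Lambda_{2^{n+2}r}$ lies in the
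rectangle. For such a tile let $D_b=\{e(y):y\in O\cap\hat b\}$, and take an
admissible $\mu$ on $O\cap\hat b$ with $|\mu|\geq\lambda$. We have
$\mu(y)\leq\alpha(r)$. Grouping the sites $y'$ by their dyadic distance
$\rho$ from $y$, we also have
\be
   \sum_{y'\neq y}\mu(y')\,\alpha(|y-y'|)
      \leq C\sum_{\rho=1,2,4,\ldots,r}\alpha(\rho,r)\,\alpha(\rho)
      \leq C\ell\,\alpha(r).
\ee
For a set $W$ of bonds outside $B$, put
$Z=\sum_y\mu(y)\,{\bf 1}\{e(y)\in\Phi,\ \Phi\cap W=\emptyset\}$.
Eqs.~(\ref{first}) and (\ref{second}) give $\EE Z\geq cm\,\alpha(r)|\mu|$
and $\EE Z^2\leq C\ell\,\alpha(r)\,\EE Z$. Since
$\PP(Z>0)\geq(\EE Z)^2/\EE Z^2$, it follows that
\be
   \PP(\Phi\cap D_b\neq\emptyset,\ \Phi\cap W=\emptyset)\geq c\,\ell^{-7}\,
   \PP(\Phi\cap B\neq\emptyset,\ \Phi\cap W=\emptyset). \label{hit}
\ee
Divide the inner tiles into a bounded number of classes, in each of which
the squares $B$ are disjoint. Order each class, and let $W$ be the union
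of the sets $D_{b'}$ with $b'$ preceding $b$. Within a class, the events
on the left of (\ref{hit}) are then disjoint. Assign each bond to the tile
of its left or lower end. Let $X$ be the number of tiles met by $\Phi$,
and $X_{\rm in}$ the number of inner ones. Summing (\ref{hit}), we find
\be
   \EE\big[X_{\rm in}\,{\bf 1}\{\Phi\cap D=\emptyset\}\big]\leq C\ell^7.
                                                        \label{many}
\ee

It remains to see that $X$ is rarely small and positive. For this we apply
the argument of Schramm and Steif \cite{ss} to tiles. One can determine
$g$ by choosing at random a line parallel to the long sides of the
rectangle, and exploring tile by tile all clusters at $p=1/2$ which touch
it. By (P1), each tile is read with probability at most
$\kappa=C(r/R)^{c_0}$, where $c_0\in(0,1/2]$ is an absolute constant.

Let $g_j$ be the part of the Fourier--Walsh series of $g$ whose index sets
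meet exactly $j\geq1$ tiles, so that $\|g_j\|^2=\PP(X=j)$. Let $\bar g_j$
be its conditional mean given the exploration. Then
$\|g_j\|^2=\EE g\bar g_j\leq\|\bar g_j\|$. Substituting the values read
into $g_j$ does not change the coefficient of any set which meets $j$
tiles, all unread. Parseval's identity therefore gives
$\|\bar g_j\|^2\leq j\kappa\|g_j\|^2$, whence $\PP(X=j)\leq j\kappa$.

Now either $\Phi$ meets a tile which is not inner, or $X\leq\ell^8$, or
$X_{\rm in}>\ell^8$. By (P2) and (\ref{many}), the left side of
(\ref{miss}) is at most
\be
   C\ell^{-a/2}+C\ell^{16-ac_0}+C\ell^{-1}.
\ee
We fix $a\geq17/c_0$. This proves (\ref{miss}) and (\ref{block}).

\medskip
Let us put the three steps together. Call a tile clean if
$H(S\cap\hat b)<\lambda$. If $\cl$ meets a clean tile, then either
$x\in\hat b$, or the event in (\ref{fat}) occurs, or the bracket in
(\ref{balance}) exceeds $\lambda$. Using (\ref{crit}) we obtain
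\be
   \PP(b\mbox{ clean},\ \cl\cap b\neq\emptyset)
       \leq C\ell^{-2a-1}\tau+Cq\,\ell^6R^2/N^2.         \label{clean}
\ee
There are at most $C\ell^{2a}$ tiles. Let $O$ be the union of $S$ and the
clean tiles. This set is determined by $\sigma$ and $s$, and it satisfies
the assumption of step (iii), since $H(b)\geq c\geq\lambda$.

If $x\notin\Lambda_{2R}$ and $\cl$ meets $\Lambda_R$ but no clean tile,
then $T(\Lambda_{2R})$ occurs and some $R$-rectangle has an open crossing
avoiding $O$. Given $\sigma$, $s$ and $x$, these two events are
independent. Moreover $\PP(T(\Lambda_{2R}))\leq4\tau$, because four
translates of $\Lambda_R$ cover $\Lambda_{2R}$. Eqs.~(\ref{block}) and
(\ref{clean}) thus give
\be
   \tau\leq C\ell^{-1/2}\,\tau+Cq\,\ell^{2a+6}R^2/N^2.
\ee
For large $r$, the first term on the right is at most $\tau/2$. From
(\ref{point}) and (\ref{crit}) we conclude that
\be
   \chi_N=N^2\,\PP(0\in\cl)\leq N^2\pi(r)\,\tau+CR^2\leq CR^2,
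\ee
as claimed.

To deduce (A1), note that the conditions (\ref{crit}) remain true when $p$
is lowered. It thus suffices to check them at the largest $p$ allowed by
(\ref{main}). There $L$ is as large as we like, uniformly in $q$, if the
numerator in (\ref{main}) is small. Let $a'=a+2/c$, with $c$ from
(\ref{kest}), and let $r$ be the largest power of two below
$L/(\ln L)^{a'}$. Then $\ell$ is of order $\ln L$. Eq.~(\ref{kest}) gives
$\Delta(u)\leq C\ell^{-2}$ for $u\leq R$, and
\be
   q\,\pi(r)\,\ell^{2a+7}\leq Cq\,\theta\,[\ln(1/\theta)]^{A},
   \qquad A=a'+2a+7.
\ee
For a small enough numerator in (\ref{main}), the right side is at most 1
for all $q$. Hence $\chi_N\leq CL^2\leq C\theta^{-C}\leq q^{C}$. Increasing
$A$ if necessary, we have proved (A1).

\bigskip
We turn to (A2), for which the notation of the preceding proof is no
longer needed. There is no energy on which to base a Peierls argument, and
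the surroundings of a droplet may be updated much more often than the
droplet itself. We therefore measure time by the updates of the droplet.

The cluster $\cl$ can be grown as follows. Each site which joins it tosses
four coins with success probability $p$, one for each neighbor. The
neighbor joins if the coin succeeds, unless it is in $S$ or has joined
already. At most one coin per bond matters, so this gives the correct law.
If a site is recolored and all its four coins succeed, then it has the same
color as all its neighbors after the update.

Let $m=\lfloor N/2\rfloor-6$ and $m_j=\min(j,m)$. We identify the sites of
the torus with a square of $\ZZ^2$ containing $\Lambda_{m+5}$. For
$n\in\ZZ$ and $v\in\ZZ^2$, let $\xi_n(v)$ be independent quadruples of
coins, and call $v$ {\it $n$-open} if all four succeed. The updates will
be grouped into epochs $n=0,1,\ldots$. When $v$ is recolored for the first
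time in epoch $n$ it uses $\xi_n(v)$. At later times in that epoch it uses
additional independent coins.

Epoch $n$ starts with a set $M_n$ of sites of one color, where
$M_0=\{0\}$. Consider the connected components of the $n$-open sites of
$M_n$. The first update of the epoch which recolors a site of such a
component recolors all of it, and leaves its neighbors with the same
color. By planarity, at most one component contains both a horizontal and
a vertical crossing of $\Lambda_{m_j}$, where $j=\lfloor n/4\rfloor$. We
call it $K_n$. The epoch ends with the update which recolors $K_n$, and
$M_{n+1}$ consists of $K_n$ and its neighbors. If $K_n$ does not exist,
the epoch lasts forever.

Equivalently, the epoch ends when the $n$-open sites of $M_n$ recolored
during it first contain a connected set with both crossings. So its end,
and the set $M_{n+1}$, are determined by coins which have already been
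used. No coin is used twice, and the process is thus exactly model A. The
gain is that the sets $K_n$ depend only on $\xi$, and not on $q$, on the
initial configuration, or on the order of the updates.

To show that they exist and become large, we construct slowly moving open
paths by the method of Lipschitz percolation \cite{lip}. Call a point
$(y,z,j)\in\ZZ^3$ good if all sites within lattice distance 4 of $(y,z)$
are $n$-open for $n=4j,\ldots,4j+3$, and bad otherwise. Badness has a
finite range of dependence. Hence, for $p\geq p_0$, any $k$ distinct
points are all bad with probability at most $\epsilon_0^k$, where
$\epsilon_0\to0$ as $p_0\to1$.

We consider paths in $\ZZ^3$ with two kinds of steps. A {\it left} step
leads from any point $(y,z,j)$ to one of the nine points $(y-2,z',j')$
with $|z'-z|\leq1$ and $|j'-j|\leq1$. A {\it right} step leads from a bad
point $(y,z,j)$ to $(y+1,z,j)$. Among the self-avoiding paths which end at
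$(y,z,j)$ and have no more left than right steps, let $G(y,z,j)$ be the
supremum of the number of right steps. There are at most $2\cdot100^i$
possible sequences of steps with $i$ right steps. With
$\epsilon=400\epsilon_0\leq1/2$ we therefore have
\be
   \PP(G(y,z,j)\geq k)\leq\epsilon^k\qquad(k>0).        \label{tail}
\ee

Let $w=\lceil\sqrt N\,\rceil$. For each integer $h$ with $|h|\leq m-w$,
put $h_j={\rm sgn}(h)\min(|h|,\lfloor j/2\rfloor)$ for $j\geq0$, and
$h_j=0$ for $j<0$. This describes a vertical line which moves slowly from
the origin to column $h$. Let $F^h(z,j)$ be the largest $y$ such that
$(y,z,j)$ can be reached from some point $(h_{j'},z',j')$.

If such a path has $i$ right and $i'$ left steps, then
$y=h_{j'}+i-2i'$ and $h_{j'}\leq h_j+i'$, so that $i\geq i'+y-h_j$. After
erasing loops, we see that a reachable point with $y>h_j$ has
\be
   G(y,z,j)\geq y-h_j.                                  \label{reach}
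\ee
In particular $F^h$ is almost surely finite. By construction,
$F^h(z,j)\geq h_j$, the point $(F^h(z,j),z,j)$ is good, and $F^h$ changes
by at most 2 if $z$ and $j$ each change by at most 1.

Let $T=N^4$. Let $E_1$ be the event that $F^h(z,j)\leq m_j$ for all $h$,
all $|z|\leq m_j$ and all $0\leq j\leq T$, and that the same holds with
the two lattice directions exchanged. We have $|h_j|\leq\min(j/2,m-w)$ for
every $h$, so (\ref{tail}) and (\ref{reach}) give
\be
   1-\PP(E_1)\leq2\sum_{j=0}^T(2m_j+1)\sum_{i\geq1}
        \epsilon^{\,i+\min(j/2,\,w)}\leq C\epsilon+o(1)
\ee
as $N\to\infty$. On $E_1$, join the consecutive sites $(F^h(z,j),z)$,
$|z|\leq m_j$, by shortest paths. This gives a vertical crossing of
$\Lambda_{m_j}$, each site of which is within distance 1 of one of these
sites. Let $\Gamma^h_j$ be its union with the analogous horizontal
crossing for $h=0$. This set is connected, and $\Gamma^h_0=\{0\}$. All
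sites within distance 3 of $\Gamma^h_j$ are $n$-open for
$n=4j,\ldots,4j+3$, and $\Gamma^h_{j+1}$ lies within distance 4 of
$\Gamma^h_j$.

Suppose that $\Gamma^h_j\subset M_{4j}$. Then, successively for
$i=0,1,2,3$, the set of sites within distance $i$ of $\Gamma^h_j$ lies in
$M_{4j+i}$, is $(4j+i)$-open and connected, and contains both crossings.
It is therefore part of $K_{4j+i}$. It follows that
$\Gamma^h_{j+1}\subset M_{4j+4}$. By induction, on $E_1$ the set $K_n$
exists for every $n\leq T$, and contains $\Gamma^h_{\lfloor n/4\rfloor}$
for all $h$.

For $j=\lfloor n/4\rfloor\geq2m$ we have $h_j=h$. By (\ref{reach}), a site
$(h,z)$ with $|h|\leq m-w$ and $|z|\leq m$ then belongs to $K_n$, unless
$G(h+k,z,j)\geq k$ for some $k\geq1$. Each site is exceptional in this
sense with probability at most $2\epsilon$. By (\ref{tail}), paths with
more than $w$ right steps can be ignored for all sites and all $j\leq T$,
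except on an event of probability $o(1)$. Once they are ignored, sites at
distances above $Cw$ are exceptional independently. We split the sites
into $O(w^2)$ sublattices, each with of order $N$ independent sites, and
apply Hoeffding's inequality to each. With probability $1-o(1)$, there are
then at most $3\epsilon N^2$ exceptional sites for every $j\leq T$. We
have thus found an event $E\subset E_1$, depending only on $\xi$, with
$\PP(E)\geq1-C\epsilon-o(1)$, on which
\be
   |K_n|\geq(1-4\epsilon)N^2\qquad(8m\leq n\leq T).     \label{large}
\ee

Finally we return to the original time. Start in the stationary state and
condition on $\xi\in E$. The current epoch certainly ends if $x\in K_n$
and $s$ differs from the color of $K_n$. At each update this has
probability $(1-1/q)|K_n|/N^2\geq1/(2N^2)$. The first $8m$ epochs thus
need at most $8N^3$ updates on average. With probability at least $1-8/N$,
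the epoch in progress after $T$ updates has $8m\leq n\leq T$. Its set
$K_n$ has a single color, satisfies (\ref{large}), and is recolored by the
next update with probability at least $(1-4\epsilon)(1-1/q)$. The
unconditioned state at time $T$ is stationary. Choosing $\epsilon$ small
and then $N$ large, we obtain (A2).

\bigskip
Model B is much simpler, since (B) follows directly from the coupling of
Edwards and Sokal \cite{es}. Draw $\sigma$ from the Potts measure, and open
with probability $p$ each bond whose ends have equal colors. The bonds
then have the Fortuin--Kasteleyn distribution. Given the bonds, the colors
of the clusters are independent and uniform. This remains true after 1 is
added to the color of the cluster of an independently chosen site $x$. But
this operation is precisely an update of model B. Hence the Potts measure
is its unique stationary state, and $\cl$ has the stated law.

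Known theorems on the Potts model now apply. Inside a box, the bond
distribution on the torus lies between those with free and with wired
boundary conditions. Below the Potts critical point these have the same
infinite-volume limit, and connections decay exponentially even with wired
boundaries \cite{drt}. So $\chi_N$ tends to the infinite-volume mean
cluster size $\chi(p)$. Above it, $\chi_N\to\infty$. By \cite{bdc}, model B
therefore has
\be
   p_c(q)=\frac{\sqrt q}{1+\sqrt q}\;.
\ee
For $q\leq4$ the transition is continuous \cite{dst}. The exponent in
$\chi=(p_c-p)^{-\gamma+o(1)}$ is that of the Potts model, for which the
long-predicted values $13/9$ ($q=3$) and $7/6$ ($q=4$) are derived in the
recent preprints \cite{pei} and \cite{chen}. For $q>4$ the transition is
of first order, and connections in the free measure decay exponentially
at $p_c$ itself \cite{dghmt}. Thus $\chi$ stays bounded as
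$p\uparrow p_c$, and the value $\gamma=0.71$ reported for $q=8$ can only
be an effective exponent. Table 1 compares these results with the
estimates of \cite{cg}.

In summary, both models have a phase transition for every $q$. Model B
breaks detailed balance, but all its equal-time properties are those of
the Potts model, so it does not define a new static universality class.
For model A we have shown, without knowing the stationary state, that the
mean cluster size stays bounded strictly beyond the percolation threshold,
and that order sets in at a value of $p$ bounded away from 1 uniformly in
$q$.

Several questions on model A remain open. We have not determined its
exponents or the order of its transition, nor shown that the divergence of
$\chi_N$ and the breaking of symmetry occur at the same point. We have
also not proved that $p_c(q)\to1/2$ for $q\to\infty$, as the data of
\cite{cg} suggest. Eq.~(\ref{bounds}) shows that this approach can be no
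faster than a power of $1/q$.

\vspace{1.cm}

\noindent{\bf Table 1:} Model B on the square lattice.

\vspace{.2cm}

\noindent
\begin{tabular}{|r|c|c|c|} \hline
                              & $q=3$    & $q=4$   & $q=8$    \\ \hline
 $p_c$, simulation \cite{cg}  & 0.633    & 0.6667  & 0.7393   \\
 $p_c$, exact                 & 0.63397\ldots & $2/3$ & 0.73879\ldots \\ \hline
 $\gamma$, simulation \cite{cg} & 1.35   & 1.21    & 0.71     \\
 $\gamma$, exact              & $13/9$   & $7/6$   & first order \\ \hline
\end{tabular}

\end{document}
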